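\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\hol}{hol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\tD}{\mathtt{D}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tP}{\mathtt{P}}
\newcommand{\gc}{\mathsf{g}}
\newcommand{\cy}{\mathsf{c}}

\begin{document}

\title[Reeb orbits and the eta invariant]{Wave packets, Reeb orbits and the eta invariant of the magnetic Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

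\begin{abstract}
We construct a parametrix, to all orders and for an arbitrary metric, for the wave group of the magnetic Dirac operator below its first nonzero Landau level. For a contact form it yields a trace formula expressing the oscillations of the eta invariant as a sum over closed Reeb orbits. It also yields the Gutzwiller formula without the earlier suitability and non-resonance hypotheses. For an arbitrary potential, whose field may degenerate, we prove the corresponding Poisson relation.
\end{abstract}

\maketitle

\section{Introduction}

The trace formulas of Gutzwiller, Chazarain and Duistermaat--Guillemin \cite{Ch,DG} tie the spectrum of a scalar operator to the closed orbits of its Hamilton flow. Their proofs describe the wave group as a Fourier integral operator. For a system, this description breaks down where the eigenvalues of the symbol cross. The zero energy level of the magnetic Dirac operator consists entirely of such points, and this level governs its kernel, spectral flow and eta invariant. Savale \cite{S2} obtained a small time trace expansion there through a Birkhoff normal form, without a parametrix. In this paper we construct the parametrix and use it to show how the eta invariant depends on closed Reeb orbits.

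Let $(X,g^{TX})$ be a closed, connected Riemannian spin manifold of dimension $n=2m+1\ge3$, with spinor bundle $S$ and Clifford multiplication $c$. Take a Hermitian line bundle $L$, a unitary connection $A_0$ on it, and a real one form $a$. The connections $\nabla^r=A_0+ira$ define the Dirac operators
\[
D_r=D_{A_0}+irc(a)
\]
on $S\otimes L$, which we study as $r\to\infty$. The semi-classical operator of \cite{S2} is $hD_{1/h}$. We write $\bar\eta(D_r)=\frac12\left(\dim\ker D_r+\eta(D_r)\right)$ for the reduced eta invariant.

We first describe the classical dynamics. Let $\omega=da$, and let $\Xr$ be the open set where $\omega$ has rank $2m$. On $\Xr$ the kernel of $\omega$ is spanned by a unit vector field $V$, whose direction is fixed in Section \ref{sub:model}. Its flow $\Phi_t$ is defined on an open set $\mathcal O\subset\R\times\Xr$, and its orbits are the \emph{field lines}. At each point of $\Xr$ there is an orthonormal basis $e_1,f_1,\dots,e_m,f_m$ of $V^\perp$ in which
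\begin{equation}\label{eq:basis}
\omega=\sum_{j=1}^m\mu_j\,e_j^*\wedge f_j^*,\qquad 0<\mu_1\le\dots\le\mu_m .
\end{equation}
The \emph{twist} of the field is the function $\mathfrak t=\frac14\sum_j dV^\flat(e_j,f_j)$. If $a$ is a contact form, then $\Xr=X$ and the field lines are the Reeb orbits. In that case we assume $a(V)>0$, which can be arranged by replacing $c$ with $-c$.

\begin{defn}
Let $Z=\{(t,y)\in\mathcal O\mid\Phi_ty=y\}$. The flow is \emph{clean} at $(t,y)\in Z$ if $Z$ is a manifold near this point, with tangent space $\{(\dot t,v)\mid \dot tV+d\Phi_tv=v\}$.
\end{defn}

This is a condition on the Poincar\'e map, so it does not involve the metric. The flow is always clean along $Z_0=\{0\}\times\Xr$. Every other point of $Z$ defines a closed field line $\gamma$ of signed length $\ell_\gamma=t$. It has an action $T_\gamma=\int_\gamma a$, which is the Reeb period in the contact case. It also has a primitive length $\ell^\#_\gamma>0$, a multiplicity $k_\gamma=|\ell_\gamma|/\ell_\gamma^\#$ and a linearized Poincar\'e map $P_\gamma$. We call $\gamma$ \emph{non-degenerate} if $\det(1-P_\gamma)\neq0$. It is then a clean component of $Z$ of dimension one, and we give it the weight
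\begin{equation}\label{eq:weight}
W_\gamma=\frac{i^{\mathfrak m_\gamma}\,\hol(\gamma)\,\exp\left(i\int_0^{\ell_\gamma}\mathfrak t\,dt\right)}{|\det(1-P_\gamma)|^{1/2}} .
\end{equation}
Here $\hol(\gamma)$ is the parallel transport of $A_0$ around $\gamma$. The number $\mathfrak m_\gamma\in\mathbb Z/4$ is the Conley--Zehnder index in a unitary frame of $V^\perp$ along $\gamma$ that lifts to a loop of spin frames.

We use the transforms $\hat\phi(T)=\int e^{-iTs}\phi(s)\,ds$ and $\check\theta(x)=\frac1{2\pi}\int e^{ixt}\theta(t)\,dt$. Our main result is the following.

\begin{thm}\label{thm:eta}
Let $a$ be any contact form and $g^{TX}$ any metric, and let $\hat\phi\in C_c^\infty(0,\infty)$. Assume the flow is clean at the closed Reeb orbits with period in $\spt\hat\phi$. These orbits form finitely many components $Z_\nu$ of $Z$, of dimension $d_\nu$ and period $T_\nu$, and there is a complete expansion
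\begin{equation}\label{eq:eta}
\int_0^\infty\phi(s-r)\,\bar\eta(D_s)\,ds\sim\sum_\nu e^{-irT_\nu}\,r^{(d_\nu-1)/2}\sum_{j=0}^\infty c_{\nu,j}\,r^{-j}
\end{equation}
as $r\to\infty$. For a non-degenerate orbit $\gamma$ the leading coefficient is
\[
c_{\gamma,0}=\frac{i}{2\pi k_\gamma}\,W_\gamma\,\hat\phi(T_\gamma).
\]
In particular, the integral is $O(r^{-\infty})$ if $\spt\hat\phi$ contains no Reeb period.
\end{thm}

Thus the Fourier transform of $\bar\eta(D_r)1_{r>0}$ can be singular only at zero and at plus or minus the Reeb periods. In Section \ref{sub:sharp} we show that all these periods occur if $a$ is non-degenerate and $A_0$ is generic. To leading order at each period, the oscillating part of $\bar\eta(D_r)$ is
\[
\frac1\pi\arg\exp\Big(-\sum_{T_\gamma>0}\frac{W_\gamma}{k_\gamma}e^{-irT_\gamma}\Big),
\]
the argument of a zeta function of the Reeb flow. This is a semi-classical counterpart, for all metrics, of Millson's formula \cite{Mi} for hyperbolic manifolds.

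The theorem rests on a trace expansion for the spectral density. This needs no contact assumption.

\begin{thm}\label{thm:trace}
Assume $\Xr=X$ and set $\nu_0=\min\mu_1$. Let $f\in C_c^\infty(-\sqrt{2\nu_0},\sqrt{2\nu_0})$ and $\theta\in C_c^\infty(\R)$, and assume the flow is clean at all $(t,y)\in Z$ with $t\in\spt\theta$. Then, locally uniformly in $\lambda\in\R$,
\begin{multline}\label{eq:trace}
\tr\left[f\left(\frac{D_r}{\sqrt r}\right)\check\theta\left(\lambda\sqrt r-D_r\right)\right]\\
\sim\sum_\nu e^{-irT_\nu}\,r^{(d_\nu-1)/2}\sum_{j=0}^\infty r^{-j/2}\int_{Z_\nu}e^{i\lambda\sqrt r\,t}A_{\nu,j}(\lambda).
\end{multline}
The sum runs over the components $Z_\nu$ of $Z$ meeting $\spt\theta\times X$, of dimension $d_\nu$ and action $T_\nu$. The $A_{\nu,j}(\lambda)$ are smooth densities of compact support. The leading contributions of $Z_0$ and of a non-degenerate $\gamma$ are respectively
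\[
\frac{\theta(0)f(\lambda)\,r^m}{(2\pi)^{m+1}}\int_X\mu_1\cdots\mu_m
\quad\text{and}\quad
\frac{\ell^\#_\gamma}{2\pi}\,\theta(\ell_\gamma)f(\lambda)\,W_\gamma\,e^{i(-rT_\gamma+\lambda\sqrt r\,\ell_\gamma+c_\gamma\lambda^2)} .
\]
The real constant $c_\gamma$ is given by \eqref{eq:cgamma} and vanishes if $\gamma$ is a geodesic.
\end{thm}

Finally we allow the field to degenerate. Set
\[
C_x=\begin{cases}\{V_x\},&x\in\Xr,\\ \{v\in\ker\omega_x\mid |v|\le1\},&x\notin\Xr .\end{cases}
\]
A \emph{generalized field line} of signed length $\ell$ is a Lipschitz curve $\gamma$, with parameter running from $0$ to $\ell$, such that $\dot\gamma\in C_\gamma$ almost everywhere. Its action is $\int_0^\ell a(\dot\gamma)\,dt$.

\begin{thm}\label{thm:poisson}
Let $a$ be any one form and $g^{TX}$ any metric, and let $\theta,\hat\phi\in C_c^\infty(\R)$. If no closed generalized field line has length in $\spt\theta$ and action in $\spt\hat\phi$, then
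\[
\int_0^\infty\phi(s-r)\tr\check\theta(-D_s)\,ds=O(r^{-\infty}).
\]
\end{thm}

Together with the parametrix this gives a full trace formula for fields that have zeros. Corollary \ref{cor:three} states it in dimension three, under conditions of Kupka--Smale type.

The asymptotics of $\bar\eta(D_r)$ entered contact geometry through Taubes's proof of the three dimensional Weinstein conjecture \cite{T1,T2}. Its size was studied further in \cite{Ts,S1,S2,S3,S4}. The case of Theorem \ref{thm:trace} with $\theta$ supported near $0$ is the main expansion of \cite{S2}. There $a$ is a contact form and the metric is \emph{suitable}, meaning that the ratios $\mu_j/\mu_1$ are constant.

The closest earlier result is the Gutzwiller formula of \cite{S3}. It assumes that $a$ is a contact form, that every $\mu_j$ is constant, and that every Reeb orbit is non-degenerate with rationally independent Floquet exponents. Theorem \ref{thm:trace} removes these hypotheses, apart from maximal rank and cleanness. Our leading term has the same modulus as the one in \cite{S3}. Its phase contains factors coming from $A_0$, $\mathfrak t$ and $\lambda$ that are not displayed there. We know of no earlier version of Theorem \ref{thm:eta} or Theorem \ref{thm:poisson}. We do not treat the higher Landau levels. Nor do we prove that closed Reeb orbits exist: Theorem \ref{thm:eta} shows only that any oscillation of the eta invariant forces one.

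Our method replaces the normal form by wave packets of width $r^{-1/2}$ that move along the field lines. In the moving frame, the leading operator has the lowest Landau level as its kernel and is invertible on the complement. This holds at every longitudinal momentum and for all values of the $\mu_j$. The packets can therefore be constructed to all orders without small divisors.

Several ideas come from earlier work. The rescaling is that of local index theory \cite{MM,S2}. The parametrix is an operator of Hermite type, like those in the trace formula for Toeplitz operators of Boutet de Monvel and Guillemin \cite{BG}. Wave packets were used for scalar trace formulas in \cite{CRR}, and for chiral edge modes of Dirac operators in \cite{B+,Dr}. Theorem \ref{thm:poisson} is inspired by the propagation along cones found by Melrose \cite{Me} and Letrouit \cite{Le} for subelliptic wave equations.

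Section \ref{sec:prelim} collects the facts we need about spectral flow and the model operator, and proves a G\aa rding inequality. The parametrix is built in Section \ref{sec:param}, and Section \ref{sec:trace} takes its trace to prove Theorem \ref{thm:trace}. Section \ref{sec:poisson} proves Theorem \ref{thm:poisson}. In Section \ref{sec:eta} we control the wave group for polynomially long times and deduce Theorem \ref{thm:eta}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral invariants}\label{sub:spec}

We set $\sigma(v)=ic(v)$, which is self-adjoint with square $|v|^2$, and $\ve=r^{-1/2}$. Since $D_r=D_{A_0}+r\sigma(a)$, the number of eigenvalues of $D_r$ in $[-\Lambda,\Lambda]$ is $O((1+\Lambda+|r|)^n)$. By analytic perturbation theory the eigenvalues form analytic branches $\lambda_j(r)$, with $\dot\lambda_j=\langle\sigma(a)\psi_j,\psi_j\rangle$ for suitable unit eigenvectors $\psi_j$.

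Let $\mathrm{sf}(r)$ be the spectral flow from $0$ to $r$. It is the net number of branches passing from $(-\infty,0)$ to $[0,\infty)$. By the Atiyah--Patodi--Singer theorem \cite{APS1,APS3}, $\bar\eta(D_r)-\bar\eta(D_{A_0})-\mathrm{sf}(r)$ is the integral of a Chern--Simons form. Hence
\begin{equation}\label{eq:aps}
\bar\eta(D_r)-\mathrm{sf}(r)\quad\text{is a polynomial in }r .
\end{equation}

We write $\equiv$ for equality modulo $O(r^{-\infty})$ in every $C^k$ norm. For families whose derivatives are each bounded by a power of $r$, interpolation shows that it is enough to check this in one Sobolev norm. Let $\rho$ be a Schwartz function, let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and let $\alpha>0$. The eigenvalue bound and elliptic estimates give
\begin{equation}\label{eq:cut}
\rho(D_r)\equiv\chi(r^{-\alpha}D_r)\rho(D_r)
\end{equation}
as Schwartz kernels, uniformly for $\rho$ in bounded sets.

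\subsection{The model operator}\label{sub:model}

Let $p\in\Xr$. Define $\mathfrak J$ by $\omega(v,w)=\langle\mathfrak Jv,w\rangle$, and let $J=\mathfrak J|\mathfrak J|^{-1}$ on $V^\perp$. Then $Je_j=f_j$ in \eqref{eq:basis}. The endomorphisms $s_j=i\sigma(e_j)\sigma(f_j)$ are commuting involutions of $S_p$. Their joint $+1$ eigenspace is a line $S^0_p$, and we denote the projection onto it by $\tP$. This line is the top eigenspace of $\sum\mu_js_j$, so it depends smoothly on $p$. We direct $V$ so that $\sigma(V)=1$ on $S^0$. For $v\perp V$ we have $\tP\sigma(v)\tP=0$.

Let $\Sc_p$ be the space of Schwartz functions of $z\in T_pX$ with values in $S_p\otimes L_p$. On it consider
\[
\pi_v=-i\partial_v+\tfrac12\omega(z,v),\qquad \zeta=\pi_V,\qquad [\pi_v,\pi_w]=-i\omega(v,w).
\]
The model Dirac operator is
\[
\tD_0=\sigma(V)\zeta+\tD_\perp,\qquad \tD_\perp=\sum_j\left(\sigma(e_j)\pi_{e_j}+\sigma(f_j)\pi_{f_j}\right).
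\]
The two summands of $\tD_0$ anticommute, and
\[
\tD_\perp^2=\sum_j\left(\pi_{e_j}^2+\pi_{f_j}^2-\mu_js_j\right).
\]
The kernel of $\tD_\perp$ consists of the $S^0$ valued functions killed by $\pi_v-i\pi_{Jv}$ for all $v\perp V$. This is the \emph{lowest Landau level}, and we denote the projection onto it by $\Pi$. On its complement $\tD_\perp^2\ge2\mu_1$. We also have $\tD_0\Pi=\zeta\Pi$.

Write $z=z_0V+z'$ with $z'\perp V$. Define $V^\perp$ valued operators $\cy$ and $\gc$, the cyclotron and guiding centre coordinates, by
\[
\pi_v=\omega(\cy,v)\quad(v\perp V),\qquad \gc=z'-\cy .
\]
The three sets of operators $\cy$, $\gc$ and $(z_0,\zeta)$ commute with each other, and each satisfies canonical commutation relations. The projection $\Pi$ commutes with $\gc$, $z_0$ and $\zeta$. In the variables $\cy$ it is the projection onto a Gaussian ground state. Therefore
\begin{equation}\label{eq:vac}
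\Pi\,\cy\,\Pi=0,\qquad \Pi\,\omega(A\cy,\cy)\,\Pi=\tfrac12\tr(JA)\,\Pi\quad\text{for }A\in\mathrm{End}(V^\perp).
\end{equation}
Here and below, quadratic expressions are Weyl ordered.

The magnetic translations are
\[
(\mathcal T_vu)(z)=e^{\frac i2\omega(z,v)}u(z-v),\qquad \mathcal T_v=\exp\left(i\omega(\gc,v)-i\zeta\langle v,V\rangle\right).
\]
They commute with $\Pi$ and $\zeta$. For each fixed value of $\zeta$, the lowest Landau level is an irreducible representation of the $\mathcal T_v$ with $v\perp V$.

\begin{lem}\label{lem:inv}
The operators $\Pi$, $(\tD_0-\zeta)^{-1}(1-\Pi)$ and
\[
R(w)=(\tD_0-w)^{-1}(1-\Pi),\qquad|\mathrm{Re}\,w|<\sqrt{2\mu_1},
\]
are continuous on $\Sc_p$, smooth in $p$ and holomorphic in $w$.
\end{lem}

\begin{proof}
The anticommutation relation gives
\[
\left((\sigma(V)-1)\zeta+\tD_\perp\right)\left((\sigma(V)+1)\zeta+\tD_\perp\right)=\tD_\perp^2,
\]
and the first factor is $\tD_0-\zeta$. It also gives $(\tD_0-w)(\tD_0+w)=\tD_\perp^2+\zeta^2-w^2$. So it is enough to treat $\Pi$ and $(\tD_\perp^2+\zeta^2-w^2)^{-1}(1-\Pi)$.

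Choose a symplectic frame of $V^\perp$ depending smoothly on $p$. A fixed metaplectic transformation then identifies $\Sc_p$ with the Schwartz functions on $\R^m\times\R^m\times\R_\zeta$, with $\cy$ acting as position and momentum in the first factor. The operator $\tD^2_\perp$ becomes a matrix harmonic oscillator in that factor. It is globally elliptic, depends smoothly on $p$, and has a one dimensional kernel. Its kernel projection and reduced resolvent are bounded on the domain of each of its powers, uniformly when the spectral parameter has real part at most $c<2\mu_1$. These domains are the Shubin--Sobolev spaces \cite{Sh}. Since $\mathrm{Re}(w^2-\zeta^2)\le(\mathrm{Re}\,w)^2$, this applies for all $\zeta$. Derivatives in $p$, $w$ and $\zeta$ are products of such operators with polynomial differential operators. The claim follows.
\end{proof}

\subsection{A G\aa rding inequality}

The next lemma says that states of low energy have their velocity in $C_x$. It makes no assumption on $a$. For adapted metrics in dimension three, a version of \eqref{eq:P} appears in \cite{Ts}.

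\begin{lem}\label{lem:garding}
Let $\beta$ be a real one form, $x_0\in X$, and $c<\min_{v\in C_{x_0}}\beta(v)$. For $r\ge1$ and all sections $\psi$ supported in a sufficiently small neighbourhood of $x_0$,
\[
\langle\sigma(\beta)\psi,\psi\rangle\ge c\|\psi\|^2-Cr^{-1/2}Q,\qquad Q=\|D_r\psi\|^2+\|\psi\|^2 .
\]
\end{lem}

\begin{proof}
The Lichnerowicz formula gives $\|\nabla^r\psi\|^2\le CrQ$. For a vector field $Y$,
\[
[D_r,\nabla^r_Y]\psi=-r\sigma(i_Y\omega)\psi+O(|\nabla^r\psi|+|\psi|).
\]
Pairing with $\psi$ and integrating by parts gives $|\langle\sigma(i_Y\omega)\psi,\psi\rangle|\le Cr^{-1/2}Q$. Subtracting a form $i_Y\omega$ from $\beta$ does not change $\beta$ on $C_{x_0}$. We may therefore assume that $\beta(x_0)$ is dual to a vector in $\ker\omega$.

If $x_0\notin\Xr$, then $\min_{C_{x_0}}\beta=-|\beta(x_0)|$, and the claim follows from $\sigma(\beta)\ge-|\beta|$.

If $x_0\in\Xr$, then $\beta(x_0)=\beta(V)V^\flat$. Since $\sigma(V)$ commutes with $\tP$ and equals $1$ on its range, it suffices to prove
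\begin{equation}\label{eq:P}
\|(1-\tP)\psi\|^2\le Cr^{-1/2}Q .
\end{equation}
Take a smooth local orthonormal frame $v_j,Jv_j$ of $V^\perp$. Then $\sum_j\omega(v_j,Jv_j)=\sum_j\mu_j$. Expanding $0\le\sum_j\|(\nabla^r_{v_j}-i\nabla^r_{Jv_j})\psi\|^2$ gives
\[
\|\nabla^r\psi\|^2\ge r\Big\langle\sum\mu_j\,\psi,\psi\Big\rangle-C\sqrt r\,Q .
\]
The Lichnerowicz formula gives
\[
\|D_r\psi\|^2\ge\|\nabla^r\psi\|^2-r\Big\langle\sum\mu_js_j\,\psi,\psi\Big\rangle-C\|\psi\|^2 .
\]
Adding these and using $\sum\mu_j(1-s_j)\ge2\mu_1(1-\tP)$ proves \eqref{eq:P}.
\end{proof}

\section{The parametrix}\label{sec:param}

Fix $\chi_0\in C_c^\infty(\R)$, equal to $1$ near $0$ and supported within the injectivity radius. The \emph{wave packet} at $p$ with profile $u\in\Sc_p$ is
\[
(I_pu)(x)=\chi_0(d(p,x))\;\tau_{p,x}\,u\left(\ve^{-1}\exp_p^{-1}x\right).
\]
Here $\tau_{p,x}$ is the parallel transport of $\nabla^r$ on $S\otimes L$ along the shortest geodesic. For a formal series $u=\sum\ve^ju_j\in\Sc_p[[\ve]]$, we apply $I_p$ to a Borel sum. The result is well defined up to $\equiv$, and $I_pu\equiv0$ only if $u=0$.

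For $(t,y)\in\mathcal O$, let $\tau^L_{t,y}:L_y\to L_{\Phi_ty}$ be the parallel transport of $\nabla^r$ along the field line. It is $\exp(-ir\int a)$ times the parallel transport of $A_0$.

\begin{thm}\label{thm:param}
Let $a$ be any one form, let $K\subset\mathcal O$ be compact, and let $f\in C_c^\infty(\R)$. Assume that $|\lambda|<\sqrt{2\mu_1(y)}$ for all $\lambda\in\spt f$ and $(t,y)\in K$. Then there are Schwartz functions $k_j(t,y)$ on $T_{\Phi_ty}X$, with values in $\mathrm{Hom}(S_y,S_{\Phi_ty})$ and smooth in $(t,y)$, such that
\begin{equation}\label{eq:param}
\left[f(\ve D_r)e^{-itD_r}\right](\,\cdot\,,y)\equiv\ve^{-n}I_{\Phi_ty}\Big(\sum_{j=0}^\infty\ve^jk_j(t,y)\otimes\tau^L_{t,y}\Big)
\end{equation}
uniformly on $K$. The leading term is
\[
k_0(t,y)=\mathcal U(t)f(\zeta)\Pi\delta_0,
\]
where $\mathcal U(t)$ is the propagator of Lemma \ref{lem:transport}. If $f$ is even, then $k_j(t,y)$ has parity $(-1)^j$ in $z$.
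\end{thm}

The rest of this section proves the theorem.

\subsection{The equation for the profile}

We use geodesic coordinates $x=\exp_p(\ve z)$ and trivialize $S\otimes L$ by $\tau_{p,x}$. In this gauge the connection form at $\xi\in T_pX$ is $\int_0^1sF_{s\xi}(\xi,\cdot)\,ds$, where $F=ir\omega+O(1)$ is the curvature. So $\ve D_r$ becomes a first order elliptic operator $\tD(\ve,p)$ in $z$. Its coefficients are smooth in $(\ve,p,z)$ for $|\ve z|$ small, including at $\ve=0$. Its Taylor series in $\ve$ gives
\begin{equation}\label{eq:D}
\ve D_rI_pu\equiv I_p\mathcal Du,\qquad\mathcal D=\sum_{j\ge0}\ve^j\tD_j ,
\end{equation}
where the $\tD_j$ have polynomial coefficients and $\tD_0$ is the model operator. The Riemannian curvature and the curvature of $A_0$ first enter in $\tD_2$. Thus
\[
\tD_1=\tfrac13\,\sigma\left((\nabla_z\omega)(z,\cdot)\right).
\]

Now let $p=\Phi_ty$ move, and let $u(t)\in\Sc_p$. We trivialize $L$ along the field line by $\tau^L_{t,y}$. The covariant derivative $\nabla_t$ on profiles is then independent of $r$.

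Differentiating $I_pu(t)$ at a fixed point $x=\exp_p\xi$ produces two terms besides $\nabla_tu$. First, $\nabla_t\xi=-V+O(|\xi|^2)$. Second, the variation of $\tau_{p,x}$ is multiplication by $-\int_0^1F_{s\xi}(Y_s,\xi)\,ds$, where $Y_s=(1-s)V+O(|\xi|^2)$ is the variation field of the geodesic. Since $i_V\omega=0$, this multiplier equals
\[
-\tfrac{ir}6(\nabla_\xi\omega)(V,\xi)+O(r|\xi|^3+|\xi|).
\]
Consequently
\begin{equation}\label{eq:L}
\ve(D_r-i\partial_t)I_pu\equiv I_p\mathcal Lu,\qquad\mathcal L=\sum_{j\ge0}\ve^j\tL_j-i\ve\nabla_t .
\end{equation}
The $\tL_j$ are differential operators in $z$ with polynomial coefficients, and
\[
\tL_0=\tD_0-\zeta,\qquad\tL_1=\tD_1+\tfrac16(\nabla_z\omega)(z,V).
\]
These formulas also show that the involution
\[
(\iota u)(\ve,z)=u(-\ve,-z)
\]
anticommutes with $\tD(\ve,p)$, $\mathcal D$ and $\mathcal L$.

\subsection{The transport equation}

Let $M=\nabla V$, so that $Mv=\nabla_vV$, and let $\kappa=MV$ be the curvature vector of the field line. Along the line choose a unitary frame $O(t):\mathbb C^m\to(V^\perp,J)$. Then $|\mathfrak J|^{-1/2}O$ is a symplectic and complex linear frame of $V^\perp$. Adjoining $V$ gives a frame $E(t)$ of $TX$. Let $s(t)$ be a unit section of $S^0$ that is constant in a spin lift of $(V,O)$.

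We write a profile in the lowest Landau level as
\[
u=|\det E|^{-1/2}\,\tilde u(t,E^{-1}z)\,s(t).
\]
In this representation the lowest Landau level is independent of $t$.

\begin{lem}\label{lem:transport}
For $u=\Pi u$, the equation $\Pi(\tL_1-i\nabla_t)u=0$ is equivalent to $i\partial_t\tilde u=\mathsf H\tilde u$, where
\begin{equation}\label{eq:H}
\mathsf H=\tfrac12\omega(N\gc,\gc)+\zeta\langle\kappa,\gc\rangle-\mathfrak t .
\end{equation}
Here $N(t)$ generates the linearized flow on $TX/\R V$ in the frame $E$. The propagator $\mathcal U(t):\Pi\Sc_y\to\Pi\Sc_{\Phi_ty}$ of this equation is continuous, is smooth in $(t,y)$, and commutes with $\zeta$. It satisfies
\begin{equation}\label{eq:inter}
\mathcal U(t)\mathcal T_v=\mathcal T_{d\Phi_tv}\,\mathcal U(t),\qquad v\in T_yX .
\end{equation}
\end{lem}

\begin{proof}
We have $\tP\sigma(\beta)\tP=\beta(V)\tP$ for every covector $\beta$. Hence $\Pi\tL_1\Pi$ is the compression of the function
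\[
\tfrac12(\nabla_z\omega)(z,V)=\tfrac12\omega(Mz,z),
\]
where the equality comes from differentiating $i_V\omega=0$.

Let $\Gamma=(\nabla_tE)E^{-1}$. Then $\Gamma V=\kappa$. For $v\perp V$ we can write $\Gamma v=\Gamma'v-\langle\kappa,v\rangle V$ with $\Gamma'v\perp V$. The linearized flow is $\nabla_tv=Mv$. In the frame $E$, for $v=v_0V+v'$, it reads
\begin{equation}\label{eq:jac}
\dot v'=Nv',\qquad\dot v_0=\langle\kappa,v'\rangle,\qquad N=M|_{V^\perp}-\Gamma' .
\end{equation}
Both the flow and the frame preserve $\omega$, so $N$ is infinitesimally symplectic.

The change of variable $z\mapsto E^{-1}z$ adds to $i\nabla_t$ the operator
\[
-i\left(\partial_{\Gamma z}+\tfrac12\tr\Gamma\right)=\pi_{\Gamma z}-\tfrac12\omega(z,\Gamma z),
\]
with the right side Weyl ordered. So $\mathsf H$ is the compression of
\begin{align*}
&\tfrac12\omega((M-\Gamma)z,z)-\pi_{\Gamma z}-i\langle\nabla_ts,s\rangle\\
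&\qquad=\tfrac12\omega(Nz',z')-\omega(\cy,\Gamma'z')-z_0\,\omega(\cy,\kappa)+\zeta\langle\kappa,z'\rangle-i\langle\nabla_ts,s\rangle .
\end{align*}
Substitute $z'=\gc+\cy$ and use \eqref{eq:vac}. The terms linear in $\cy$ drop out, including the only term that contains $z_0$. What remains is
\[
\tfrac12\omega(N\gc,\gc)+\zeta\langle\kappa,\gc\rangle+\tfrac14\tr(JM)+\tfrac14\tr(J\Gamma')-i\langle\nabla_ts,s\rangle ,
\]
with traces taken on $V^\perp$. The basis \eqref{eq:basis} gives $\frac14\tr(JM)=-\mathfrak t$.

We claim that the last two terms cancel. Put $B=|\mathfrak J|^{-1/2}$ and $A=\dot OO^{-1}$, where dots denote the connection projected to $V^\perp$. Then $\Gamma'=\dot BB^{-1}+BAB^{-1}$. Now $\dot B$ is symmetric, $B^{-1}J$ is antisymmetric, and $B$ commutes with $J$. Hence $\tr(J\Gamma')=\tr(JA)$.

On spinors, the rotation of a plane $(e,Je)$ at rate $\alpha$ acts by $\frac\alpha2c(e)c(Je)$, which equals $\frac{i\alpha}2$ on $S^0$. The rotation of the plane $(V,\kappa)$ has zero expectation in $S^0$. Diagonalizing the skew-Hermitian endomorphism $A$ then gives $\langle\nabla_ts,s\rangle=-\frac i4\tr(JA)$. This proves the claim, and with it \eqref{eq:H}.

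The operator $\mathsf H$ is a real quadratic polynomial in $(\gc,\zeta)$. Its propagator is therefore a phase times a metaplectic operator, which gives the continuity and smoothness. Finally, \eqref{eq:jac} shows that $\omega(\gc,v)-\zeta v_0$ is a constant of the Heisenberg motion when $v=d\Phi_tv(0)$. This gives \eqref{eq:inter}.
\end{proof}

\subsection{Formal solutions}

\begin{lem}\label{lem:formal}
For each $\beta\in\Pi\Sc_y[[\ve]]$ there is a unique formal solution of $\mathcal Lu=0$ along the field line with $\Pi u(0)=\beta$. Its leading term is $\mathcal U(t)\beta_0$. The coefficients of the map $\beta\mapsto u(t)$ are continuous and are smooth in $(t,y)$. The map $\mathcal E:\beta\mapsto u(0)$ satisfies $\mathcal E=1+O(\ve)$ and
\begin{equation}\label{eq:eff}
\mathcal D\mathcal E=\mathcal E\mathcal H,\qquad\text{where }\mathcal H=\Pi\mathcal D\mathcal E=\zeta+O(\ve).
\end{equation}
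\end{lem}

\begin{proof}
The equation at order $\ve^j$ is
\[
\tL_0u_j+(\tL_1-i\nabla_t)u_{j-1}+\sum_{l\ge2}\tL_lu_{j-l}=0 .
\]
The operator $\tL_0$ commutes with $\Pi$ and vanishes on its range. By Lemma \ref{lem:inv}, the $(1-\Pi)$ part of this equation determines $(1-\Pi)u_j$ from $u_0,\dots,u_{j-1}$. In particular $(1-\Pi)u_0=0$. The $\Pi$ part of the next equation is the transport equation for $\Pi u_j$, with a known source. Lemma \ref{lem:transport} and Duhamel's formula solve it uniquely with $\Pi u_j(0)=\beta_j$. This proves everything except \eqref{eq:eff}.

The operators $D_r$ and $D_r-i\partial_t$ commute. By \eqref{eq:D} and \eqref{eq:L}, so do $\mathcal D$ and $\mathcal L$. Hence $\mathcal Du$ is a formal solution whenever $u$ is. Uniqueness then gives $\mathcal Du(0)=\mathcal E\Pi\mathcal Du(0)$, which is \eqref{eq:eff}.
\end{proof}

\subsection{The initial value}

It remains to show that $f(\ve D_r)\delta_y$ is the initial value of a formal solution.

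\begin{proof}[Proof of Theorem \ref{thm:param}]
We first replace $\delta_y$ by a wave packet. Choose an even function $f_0$ with $\hat f_0\in C_c^\infty(\R)$ and $f_0\neq0$ on $\spt f$. Put $f_1=f/f_0$. By finite propagation speed, for small $\ve$,
\[
f_0(\ve D_r)\delta_y=\ve^{-n}I_yg,\qquad g=\frac1{2\pi}\int\hat f_0(s)\,e^{is\tD(\ve,y)}\delta_0\,ds ,
\]
and $g$ is supported in a fixed ball.

The profile $g$ is smooth in $(\ve,y,z)$ up to $\ve=0$. To see this, use energy estimates for the hyperbolic system. They bound each derivative of $e^{is\tD(\ve,y)}\delta_0$ with respect to $(\ve,y)$ in some negative Sobolev space. The same derivative of $\tD(\ve,y)^kg$ is bounded in that same space for every $k$, because applying $\tD(\ve,y)$ only differentiates $\hat f_0$. Elliptic regularity and induction on the order of the derivative give smoothness. We identify $g$ with its Taylor series in $\ve$, whose leading term is $f_0(\tD_0)\delta_0$.

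Next we apply $f_1(\ve D_r)$. For $|\mathrm{Re}\,w|<\sqrt{2\mu_1(y)}$, the formal operator
\[
(\mathcal D-w)R(w)+\mathcal E\Pi=1+O(\ve)
\]
is invertible on $\Sc_y[[\ve]]$. Therefore
\[
g=(\mathcal D-w)v(w)+\mathcal E\beta(w),
\]
where $v(w)$ and $\beta(w)=\Pi\beta(w)$ have coefficients that are holomorphic in $w$, and $\beta(w)=\Pi g+O(\ve)$.

For $\mathrm{Im}\,w\ne0$, the operator $\mathcal H-w$ has a formal inverse, given by the Neumann series about $\zeta-w$. Each Schwartz seminorm of each coefficient of $(\mathcal H-w)^{-1}\beta(w)$ is bounded by a power of $|\mathrm{Im}\,w|^{-1}$. By \eqref{eq:eff},
\[
g=(\mathcal D-w)G(w),\qquad G(w)=v(w)+\mathcal E(\mathcal H-w)^{-1}\beta(w).
\]
Let $G_N$ be the truncation of $G$ at order $N$. Then \eqref{eq:D} and the resolvent bound give
\[
\left\|(\ve D_r-w)^{-1}I_yg-I_yG_N(w)\right\|_{L^2}\le C_N\,\ve^{N}|\mathrm{Im}\,w|^{-C_N}
\]
for $w$ in compact subsets of the strip.

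We insert this into the Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS},
\[
f_1(\ve D_r)=\frac1\pi\int\bar\partial\tilde f_1(w)\,(\ve D_r-w)^{-1}\,d^2w,
\]
with an almost analytic extension $\tilde f_1$ compactly supported in the strip. The holomorphic term $v(w)$ integrates to zero. We obtain
\[
f(\ve D_r)\delta_y\equiv\ve^{-n}I_y\mathcal E\beta,\qquad\beta=\frac1\pi\int\bar\partial\tilde f_1(w)\,(\mathcal H-w)^{-1}\beta(w)\,d^2w .
\]
The leading term of $\beta$ is $f_1(\zeta)\Pi f_0(\tD_0)\delta_0=f(\zeta)\Pi\delta_0$.

Let $u(t)$ be the formal solution with $\Pi u(0)=\beta$. By \eqref{eq:L}, $\ve^{-n}I_{\Phi_ty}u(t)$ solves $(i\partial_t-D_r)\psi\equiv0$, and its initial value is $\equiv f(\ve D_r)\delta_y$. Duhamel's formula and the unitarity of $e^{-itD_r}$ now give \eqref{eq:param}. Every step is smooth and locally uniform in $y$.

Finally suppose $f$ is even. Then $\iota g=g$. The series $G(w)$ is the unique formal solution of $(\mathcal D-w)G=g$, so $\iota G(w)=-G(-w)$. Choosing $\tilde f_1$ even, we find that $u(0)=\frac1\pi\int\bar\partial\tilde f_1\,G\,d^2w$ is fixed by $\iota$. Uniqueness in Lemma \ref{lem:formal} then gives $\iota u(t)=u(t)$, which is the parity statement.
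\end{proof}

\section{The trace expansion}\label{sec:trace}

We prove a localized form of Theorem \ref{thm:trace}. Let $b(t,y)$ be a smooth section of $\mathrm{End}(S\otimes L)$ with compact support in $\mathcal O$. Let $f$ be as in Theorem \ref{thm:param} for $K=\spt b$, and set
\[
\mathcal I_b(r,\lambda)=\frac1{2\pi}\int e^{i\lambda\sqrt r\,t}\tr\left[b(t,\cdot)f(\ve D_r)e^{-itD_r}\right]dt .
\]

\begin{prop}\label{prop:trace}
Assume the flow is clean on $Z\cap\spt b$. Then $\mathcal I_b(r,\lambda)$ has an expansion of the form \eqref{eq:trace}. If $\lambda=0$ and $f$ is even, only even $j$ occur. With $b_0=\tr(\tP b)$, the leading contribution of $Z_0$ is
\[
\frac{f(\lambda)\,r^m}{(2\pi)^{m+1}}\int_Xb_0(0,\cdot)\,\mu_1\cdots\mu_m ,
\]
and that of a non-degenerate $\gamma$ is
\[
\frac{f(\lambda)}{2\pi}\,W_\gamma\,e^{i(-rT_\gamma+\lambda\sqrt r\,\ell_\gamma+c_\gamma\lambda^2)}\int_0^{\ell_\gamma^\#}b_0(\ell_\gamma,\gamma(s))\,ds .
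\]
\end{prop}

Theorem \ref{thm:trace} is the case $b=\theta(t)$.

\begin{proof}
\emph{The expansion.} By \eqref{eq:param}, the diagonal value of the kernel is $O(r^{-\infty})$ away from $Z$. Near $Z$ put $\xi(t,y)=\exp^{-1}_{\Phi_ty}y$. Let $\mathcal A(t,y)$ be the integral of $a$ over the loop formed by the field line from $y$ to $\Phi_ty$ and the short geodesic back to $y$. Then
\begin{equation}\label{eq:int}
\mathcal I_b(r,\lambda)\sim\frac{\ve^{-n}}{2\pi}\sum_j\ve^j\int e^{i\lambda t/\ve-i\mathcal A/\ve^2}\,q_j\left(t,y,\frac{\xi(t,y)}\ve\right)dt\,dy .
\end{equation}
Here $q_j$ is the trace of $k_j$ composed with $b$ and with parallel transports that do not depend on $r$. It is smooth in $(t,y)$ and Schwartz in its last variable.

Under a variation $Y$ of the loop, $\mathcal A$ changes by $\oint i_Y\omega$. The field line contributes nothing to this integral, so $d\mathcal A=O(|\xi|)$. Take tubular coordinates $(p,v)$ about a component $Z_\nu$, with $p\in Z_\nu$ and $v$ normal. Cleanness says that $\xi$ vanishes at $v=0$ with injective differential in $v$. Thus
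\[
|\xi|\asymp|v|,\qquad\mathcal A=T_\nu+O(|v|^2),
\]
with $T_\nu$ constant.

Now replace $v$ by $\ve v$. The Jacobian is $\ve^{n+1-d_\nu}$, and the factor $e^{i\lambda t(p)/\ve-irT_\nu}$ splits off. What is left depends on $\ve$ through smooth functions of $\ve v$ and through
\[
\frac{\xi(p,\ve v)}\ve,\qquad\frac{\mathcal A(p,\ve v)-T_\nu}{\ve^2},\qquad\frac{t(p,\ve v)-t(p)}\ve .
\]
These three functions are real and smooth up to $\ve=0$, their $\ve$ derivatives grow polynomially in $v$, and the first has size comparable to $|v|$. So every $\ve$ derivative of the integrand decreases rapidly in $v$, uniformly in $\ve$. Taylor expansion in $\ve$ under the integral gives \eqref{eq:trace}.

Suppose $\lambda=0$ and $f$ is even. By the parity of the $k_j$, the rescaled integrand is invariant under $(\ve,v)\mapsto(-\ve,-v)$. Hence the odd terms integrate to zero.

\emph{The leading terms.} For a value $\lambda$ of $\zeta$, let $\Pi_\lambda$ and $\mathcal U_\lambda$ be the corresponding fibres of $\Pi$ and $\mathcal U\Pi$. They act on functions on $V^\perp$. On the diagonal, the kernel of $\Pi_\lambda$ equals $(2\pi)^{-m}\mu_1\cdots\mu_m\,\tP$.

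Near $Z_0$, put $t=\ve t'$. Then $\xi/\ve\to-t'V$ and $r\mathcal A\to0$. Fourier inversion gives
\[
\int e^{i\lambda t'}k_0(0,y)(-t'V)\,dt'=f(\lambda)\Pi_\lambda(0,0),
\]
which is the first formula.

Near a non-degenerate $\gamma$, put $t=\ell_\gamma+\ve t'$ and $y=\exp_{\gamma(s)}(\ve v)$, with $v\perp V$. Write $\bar v=d\Phi_{\ell_\gamma}v$. Then
\[
\frac\xi\ve\to v-\bar v-t'V,\qquad r(\mathcal A-T_\gamma)\to\tfrac12\omega(\bar v,v).
\]
The second limit follows from Stokes' theorem. The strip of field lines between the two loops carries no flux, which leaves the triangle with vertices $0,\ve\bar v,\ve v$. By \eqref{eq:inter},
\[
e^{-\frac i2\omega(\bar v,v)}k_0(v-\bar v-t'V)=(\mathcal T_{\bar v}k_0)(v-t'V)=\left(\mathcal Uf(\zeta)\Pi\delta_v\right)(v-t'V).
\]
Integrating against $e^{i\lambda t'}dt'$ gives $f(\lambda)\,\mathcal U_\lambda(v,v)$. The transport in $L$ contributes $\hol(\gamma)$ and the factor $b$ contributes $b_0$. It remains to compute the absolutely convergent integral
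\[
\mathrm{Tr}\,\mathcal U_\lambda=\int_{V^\perp}\tr\,\mathcal U_\lambda(v,v)\,dv .
\]
The sections $\Pi_\lambda\delta_v$ are the coherent states of the lowest Landau level, so this is the trace of $\mathcal U_\lambda$ computed in coherent states. It is unchanged when $\mathcal U_\lambda$ is conjugated by a translation $\mathcal T_w$.

Choose the frame $O$ and its spin lift to be periodic, so that $s(t)$ is periodic too. By \eqref{eq:H}, $\mathcal U_0$ is $e^{i\int\mathfrak t}$ times the metaplectic propagator of $\frac12\omega(N\gc,\gc)$. We use the character formula for the metaplectic representation \cite{Mn,dG}. It states that if a symplectic path has endpoint $P$ with $\det(1-P)\neq0$ and Conley--Zehnder index $\mathfrak m$, then its metaplectic lift has trace $i^{\mathfrak m}|\det(1-P)|^{-1/2}$. The index is normalized so that a small rotation $e^{t\alpha J}$ with $\alpha>0$ has index $m$. Therefore
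\[
\hol(\gamma)\,\mathrm{Tr}\,\mathcal U_0=W_\gamma .
\]

Finally let $\lambda\neq0$. By non-degeneracy, the equation
\[
\omega(\dot w-Nw,\cdot)=\langle\kappa,\cdot\rangle
\]
has a unique $\ell_\gamma$ periodic solution $w(t)\in V^\perp$. This is Hamilton's equation for \eqref{eq:H} at $\zeta=1$. Conjugation by $\mathcal T_{\lambda w(t)}$ replaces the term $\lambda\langle\kappa,\gc\rangle$ in \eqref{eq:H} by the scalar $\frac{\lambda^2}2\langle\kappa,w\rangle$. Hence $\mathrm{Tr}\,\mathcal U_\lambda=e^{ic_\gamma\lambda^2}\,\mathrm{Tr}\,\mathcal U_0$, where
\begin{equation}\label{eq:cgamma}
c_\gamma=-\frac12\int_0^{\ell_\gamma}\langle\kappa,w\rangle\,dt .
\end{equation}
None of these quantities depends on the base point $\gamma(s)$. Integrating in $s$ finishes the proof.
\end{proof}

\section{The Poisson relation}\label{sec:poisson}

In this section $a$ is arbitrary. For a smooth section $b$ of $\mathrm{End}(S\otimes L)$ with compact support in $\R\times X$, set
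\[
\mathcal I_b(r)=\frac1{2\pi}\tr\int b(t,\cdot)\,e^{-itD_r}\,dt .
\]
If $\spt b\subset\mathcal O$ and $f=1$ near $0$, then \eqref{eq:cut} gives $\mathcal I_b(r)=\mathcal I_b(r,0)+O(r^{-\infty})$.

Given $\hat\phi\in C_c^\infty(\R)$, let $Z(b,\phi)$ be the set of pairs $(\ell,\gamma(0))\in\spt b$, where $\gamma$ is a closed generalized field line of length $\ell$ with action in $\spt\hat\phi$. The map $x\mapsto C_x$ is upper semicontinuous, with nonempty compact convex values. So uniform limits of generalized field lines are again generalized field lines \cite[Ch.~4]{CLSW}, and $Z(b,\phi)$ is compact. Theorem \ref{thm:poisson} is the case $b=\theta(t)$ of the following proposition.

\begin{prop}\label{prop:poisson}
If $Z(b,\phi)$ is empty, then $\int_0^\infty\phi(s-r)\mathcal I_b(s)\,ds=O(r^{-\infty})$.
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and let $\Lambda=r^{1/8}$. On $\R_t\times X\times\R_T$ define
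\[
U_y=\frac1{2\pi}\int e^{isT}\chi(s/\Lambda)\,\chi(D_{r+s}/\Lambda)\,e^{-itD_{r+s}}\delta_y\,ds .
\]
Each derivative of $U_y$ is uniformly bounded by a power of $r$. It solves the symmetric hyperbolic system
\[
\mathbb PU_y=0,\qquad\mathbb P=-i\partial_t+D_r-i\sigma(a)\partial_T .
\]
By \eqref{eq:cut}, the integral to be estimated equals
\[
\frac1{2\pi}\int\hat\phi(T)\tr\left[b(t,y)U_y(t,y,T)\right]dt\,dy\,dT+O(r^{-\infty}).
\]

Suppose this is not $O(r^{-\infty})$. Then there are an $N$, a sequence $r_k\to\infty$ and points $(t_k,y_k,T_k)\in\spt b\times\spt\hat\phi$ with
\[
|U_{y_k}(t_k,y_k,T_k)|\ge r_k^{-N}.
\]
We may assume these points converge to $(t_*,y_*,T_*)$. Write $U=U_{y_k}$. Let $\mathcal F$ be the closed set of points near which $U$ is not $O(r^{-\infty})$ along this sequence. Then $(t_*,y_*,T_*)\in\mathcal F$.

\emph{Step 1: the set $\mathcal F$ meets $\{t=0\}$ at most in $(0,y_*,0)$.} The solution of $\mathbb P$ with initial value $\delta_y\otimes\delta(T)$ is supported in the cone
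\[
d(x,y)\le|t|,\qquad|T|\le\|a\|_\infty|t| .
\]
As a distribution of fixed order it is bounded by a power of $r$, uniformly in $t$. The function $U_y$ is its convolution in $(t,T)$ with a Schwartz approximate identity of width $\Lambda^{-1}$. So $\mathcal F$ lies in the cone with vertex $(0,y_*,0)$.

\emph{Step 2: a local estimate.} For $p=(t,x,T)$ put
\[
\mathcal C_p=\{(1,v,a(v))\mid v\in C_x\}.
\]
Let $F$ be smooth near $p_0$, with $F(p_0)=0$ and $F<0$ on $\mathcal F\setminus\{p_0\}$ near $p_0$. We claim that if $dF$ has a strict sign on $\mathcal C_{p_0}$, then $p_0\notin\mathcal F$. We treat $dF>0$. The other case is the same after replacing $\mathbb P$ with $-\mathbb P$.

We have
\[
i[\mathbb P,F]=\partial_tF+\sigma(d_xF+\partial_TF\,a).
\]
Apply Lemma \ref{lem:garding} for each $(t,T)$, with the coefficients frozen at their values for $p_0$. For $\psi$ supported in a small closed ball $B$ about $p_0$, it gives
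\begin{equation}\label{eq:pos}
\langle i[\mathbb P,F]\psi,\psi\rangle\ge c\|\psi\|^2-Cr^{-1/2}\left(\|D_r\psi\|^2+\|\psi\|^2\right)
\end{equation}
with $c>0$.

Let $\chi_1$ be a cutoff supported in the interior of $B$ and equal to $1$ on the half ball. Choose $\delta_0>0$ so small that $\mathcal F\cap B\cap\{F\ge-\delta_0\}$ lies in the interior of the half ball. For $0<\delta\le\delta_0$ set
\[
\mathcal N(\delta)=\|U\|_{L^2(B\cap\{F>-\delta\})}.
\]
Let $0<\delta_1<\delta<\delta_2\le\delta_0$. Choose $g\in C^\infty(\R)$ that vanishes on $(-\infty,-\delta]$ and is positive elsewhere. Put $G(x)=\int_{-\infty}^xg^2$ and $\psi=\chi_1g(F)U$. Since $\mathbb PU=0$,
\[
0=\left\langle i[\mathbb P,\chi_1^2G(F)]U,U\right\rangle=\langle i[\mathbb P,F]\psi,\psi\rangle+O(r^{-\infty}).
\]
The error comes from the derivatives of $\chi_1$, and is supported away from $\mathcal F$.

The Fourier transform of $U$ in $(t,T)$ is supported in a ball of radius $O(\Lambda)$. So $\partial_tU$ and $\partial_TU$ are convolutions of $U$ with Schwartz functions of width $\Lambda^{-1}$ and $L^1$ norm $O(\Lambda)$. Using $D_rU=i(\partial_t+\sigma(a)\partial_T)U$, we get
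\[
\|D_r\psi\|+\|\psi\|\le C\Lambda\,\mathcal N(\delta_2)+O(r^{-\infty}).
\]
Also $\mathcal N(\delta_1)\le C\|\psi\|+O(r^{-\infty})$. Now \eqref{eq:pos} gives
\[
\mathcal N(\delta_1)\le Cr^{-1/4}\Lambda\,\mathcal N(\delta_2)+O(r^{-\infty})=Cr^{-1/8}\mathcal N(\delta_2)+O(r^{-\infty}).
\]
This holds for all $0<\delta_1<\delta_2\le\delta_0$. Iterating it gives $\mathcal N(\delta_0/2)=O(r^{-\infty})$, which proves the claim.

\emph{Step 3: propagation.} We use the following viability theorem \cite[Ch.~4, Thm.~2.10]{CLSW}. Let $\mathcal C$ be a bounded upper semicontinuous set valued map on Euclidean space with nonempty compact convex values, and let $\mathcal F$ be a closed set. Suppose that $\min_{v\in\mathcal C_p}\langle\xi,v\rangle\le0$ for every proximal normal $\xi$ to $\mathcal F$ at every $p\in\mathcal F$. Then each point of $\mathcal F$ is the starting point of a trajectory of $\dot p\in\mathcal C_p$ that stays in $\mathcal F$.

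A proximal normal at $p$ is the differential of a smooth function whose restriction to $\mathcal F$ has a strict local maximum at $p$. So Step 2 verifies the hypothesis in each coordinate chart, for both $\mathcal C$ and $-\mathcal C$. Trajectories have bounded speed and $\mathcal F$ is closed, so local trajectories continue from chart to chart.

Hence $(t_*,y_*,T_*)$ is joined within $\mathcal F$ to $\{t=0\}$ by a trajectory. By Step 1 it arrives at $(0,y_*,0)$. Its projection to $X$ is a closed generalized field line through $y_*$, of length $t_*$ and action $T_*$. So $(t_*,y_*)\in Z(b,\phi)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:smooth}
Assume that the curves defining $Z(b,\phi)$ lie in $\Xr$, and that the flow is clean on $Z(b,\phi)$. Then
\[
\int_0^\infty\phi(s-r)\mathcal I_b(s)\,ds\sim\sum_\nu e^{-irT_\nu}r^{(d_\nu-1)/2}\sum_{j=0}^\infty c_{\nu,j}\,r^{-j},
\]
where the sum is over the finitely many components of $Z$ that meet $Z(b,\phi)$. For a non-degenerate $\gamma$,
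\[
c_{\gamma,0}=\frac{\hat\phi(T_\gamma)}{2\pi}\,W_\gamma\int_0^{\ell^\#_\gamma}b_0(\ell_\gamma,\gamma(s))\,ds .
\]
\end{cor}

\begin{proof}
Cleanness is an open condition on $Z$. So we can write $b=b_1+b_2$, where $b_2$ vanishes near the compact set $Z(b,\phi)$ and $b_1$ is supported in a part of $\mathcal O$ where the flow is clean. Proposition \ref{prop:poisson} disposes of $b_2$. For $b_1$ we use Proposition \ref{prop:trace} with $\lambda=0$ and with an even $f$ of small support equal to $1$ near $0$. We then integrate term by term, using
\[
\int_1^\infty\phi(s-r)e^{-isT}s^\alpha\,ds\sim e^{-irT}\sum_{k\ge0}\binom\alpha k\,r^{\alpha-k}\,(i\partial_T)^k\hat\phi(T).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:three}
Let $n=3$, and let $B$ be the vector field with $i_B\mathrm{vol}=da$. Assume that the zeros of $B$ are hyperbolic, that no cycle of orbits (including a homoclinic loop) connects them, and that all closed field lines are non-degenerate. Then for $\theta\in C_c^\infty(\R)$ and $\hat\phi\in C_c^\infty(\R\setminus0)$,
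\[
\int_0^\infty\phi(s-r)\tr\check\theta(-D_s)\,ds\sim\sum_\gamma e^{-irT_\gamma}\Big(\frac{\ell_\gamma^\#}{2\pi}\,\theta(\ell_\gamma)\,\hat\phi(T_\gamma)\,W_\gamma+\sum_{j\ge1}c_{\gamma,j}\,r^{-j}\Big),
\]
with a finite sum over closed field lines.
\end{cor}

\begin{proof}
Consider a closed generalized field line that meets a zero. Away from the zeros it consists of complete orbits of $B$ joining zeros. By hyperbolicity each of these leaves a fixed neighbourhood of the zeros, so there are only finitely many. If there were any, they would form a cycle. Hence the curve is constant and has action $0\notin\spt\hat\phi$. Corollary \ref{cor:smooth} now applies with $b=\theta(t)$.
\end{proof}

\section{Asymptotics of the eta invariant}\label{sec:eta}

From now on $a$ is a contact form with $a(V)>0$. The eta invariant involves the wave group at all times, while Theorem \ref{thm:param} covers only bounded times. The contact condition closes this gap in two ways. It makes the action grow linearly along every field line, and it makes the small eigenvalues monotone in $r$.

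\subsection{Long times}

Fix $f\in C_c^\infty(-\sqrt{2\nu_0},\sqrt{2\nu_0})$ with $0\le f\le1$ and $f=1$ near $0$.

\begin{lem}\label{lem:long}
Let $\hat\phi\in C_c^\infty(\R)$. There is an $\ell_0$ such that for every $N$,
\[
\int_{r/2}^{2r}\phi(s-r)\tr\left[f(D_s/\sqrt s)\,e^{-itD_s}\right]ds=O(r^{-N})
\]
uniformly for $\ell_0\le|t|\le r^N$.
\end{lem}

\begin{proof}
Taking complex conjugates reduces us to $t>0$. Let $\chi\in C_c^\infty(\frac12,2)$ take values in $[0,1]$ and equal $1$ near $1$. For a function $f_1$ with the same properties as $f$, put
\[
\mathcal W_{f_1}(s,t)=\chi(s/r)\,f_1(D_s/\sqrt s)\,e^{-itD_s}.
\]
This operator has norm at most $1$ and Hilbert--Schmidt norm $O(r^{n/2})$.

Fix $N'$ and let $t\geq0$ be bounded. By Theorem \ref{thm:param}, the kernel of $\mathcal W_{f_1}(s,t)$ is
\[
e^{-is\mathcal A(t,x,y)}q(s,t,x,y)+O(r^{-N'}),\qquad|\partial_s^lq|\le C_l\,r^{n/2-l}.
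\]
Here $\mathcal A$ is the integral of $a$ along the field line from $y$ to $\Phi_ty$ and then along the short geodesic to $x$. So $\mathcal A\ge c_0t-C_0$, with $c_0=\min a(V)>0$ and $C_0$ independent of $t$ and $N'$.

Convolve $q$ in $s$ with a function whose Fourier transform lies in $C_c^\infty(-1,1)$ and equals $1$ near $0$. By the bounds on $\partial_s^lq$, this changes $q$ by $O(r^{-\infty})$, uniformly for $s\in\R$. We conclude that
\begin{equation}\label{eq:plus}
\mathcal W_{f_1}(s,t)=\mathcal W^+_{f_1}(s,t)+O(r^{-N'})
\end{equation}
in Hilbert--Schmidt norm, uniformly in $s$. Here $\mathcal W^+_{f_1}$ is a superposition of the exponentials $e^{-isT}$ with $T\ge c_0t-C_0-1$.

Choose $t_1$ with $c_0t_1-C_0-1=1$, and choose $f_1$ equal to $1$ on $\spt f$. Write $t=kt_1+t'$ with $k\ge1$ and $0\le t'<t_1$. Where $\chi(s/r)=1$ we have
\[
f(D_s/\sqrt s)\,e^{-itD_s}=\mathcal W_{f_1}(s,t_1)^k\,\mathcal W_f(s,t').
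\]
Elsewhere $\phi(s-r)$ is negligible.

Take $N'>N$. Since $k=O(r^N)$, the powers of $\mathcal W^+_{f_1}(s,t_1)$ up to the $k$th are uniformly bounded. We replace the $k+1$ factors one at a time by their approximations \eqref{eq:plus}. This changes the trace by $O(k\,r^{n/2-N'})$, which is $O(r^{-N})$ for large $N'$.

The new product is a superposition of exponentials $e^{-isT}$ with $T\ge k-C_0-1$. Its integral over $\R$ against $\phi(s-r)$ vanishes as soon as $k-C_0-1>\max\{|T|:T\in\spt\hat\phi\}$. This condition determines $\ell_0$, independently of $N$.
\end{proof}

\subsection{The spectral flow}

We apply Lemma \ref{lem:garding} with $\beta=a$ and patch the result with a partition of unity $\sum\chi_i^2=1$. This gives constants $r_0$ and $c>0$ such that
\begin{equation}\label{eq:mono}
\dot\lambda_j(s)\ge c\qquad\text{whenever }s\ge r_0\text{ and }|\lambda_j(s)|\le1 .
\end{equation}
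So for $s\geq r_0$ the measure $d\,\mathrm{sf}$ counts, with multiplicity, the values of $s$ at which $D_s$ has a kernel.

\begin{prop}\label{prop:sf}
Let $\hat\phi\in C_c^\infty(\R)$. Let $\theta\in C_c^\infty(\R)$ be even and real, and equal to $1$ on a sufficiently large interval $[-\ell_0,\ell_0]$. Put $b=\theta(t)\sigma(a)$. Then
\[
\int_0^\infty\phi(s-r)\,d\,\mathrm{sf}(s)=\int_0^\infty\phi(s-r)\,\mathcal I_b(s)\,ds+O(r^{-\infty}).
\]
\end{prop}

\begin{proof}
Put
\[
G(\lambda)=1_{[0,\infty)}(\lambda)-\int_{-\infty}^\lambda\check\theta .
\]
This function is bounded and rapidly decreasing, and $\hat G(t)=(1-\theta(t))/it$. Summing over the eigenvalue branches shows that $\mathrm{sf}(s)-\tr G(D_s)$ is differentiable, with derivative
\[
\sum_j\dot\lambda_j\,\check\theta(\lambda_j)=\tr\left[\sigma(a)\check\theta(D_s)\right]=\mathcal I_b(s).
\]
All these functions grow at most polynomially. After an integration by parts, it therefore suffices to show that
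\begin{equation}\label{eq:G}
\int_{r/2}^{2r}\phi'(s-r)\tr G(D_s)\,ds=O(r^{-\infty}).
\end{equation}

Fix $N$, let $\delta=r^{-N}$, and split $G(\lambda)=G(\lambda/\delta)+G_\delta(\lambda)$.

Consider the first term. Only $O(r^n)$ branches meet $[-1,1]$ for $s\in[r/2,2r]$. By \eqref{eq:mono} each of them crosses this interval at most once, so it contributes $O(\delta)$ to \eqref{eq:G}. Outside $[-1,1]$ we have $|G(\lambda/\delta)|\le C\delta|\lambda|^{-n-2}$. So the first term contributes $O(\delta r^n)$ in total.

For the second term, the decay of $G$ lets us insert $f(D_s/\sqrt s)$ at a cost of $O(r^{-\infty})$. Its Fourier transform is
\[
\hat G_\delta(t)=\frac{\theta(\delta t)-\theta(t)}{it}.
\]
This is supported in $\ell_0\le|t|\le Cr^N$ and has $L^1$ norm $O(\log r)$. Lemma \ref{lem:long}, applied to $\phi'$ and with exponent $N+1$, bounds the contribution of this term by $O(r^{-N})$.

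Since $N$ is arbitrary, \eqref{eq:G} follows.
\end{proof}

Proposition \ref{prop:sf} and Corollary \ref{cor:smooth} together give a trace formula of Duistermaat--Guillemin type for the values of $r$ at which $D_r$ has a kernel. It includes the term from $Z_0$. We now pass to the eta invariant.

\begin{proof}[Proof of Theorem \ref{thm:eta}]
Since $0\notin\spt\hat\phi$, the function $\phi$ is orthogonal to all polynomials. Moreover $\phi=\phi_1'$, where $\hat\phi_1=\hat\phi/iT\in C_c^\infty(0,\infty)$. By \eqref{eq:aps}, integration by parts and Proposition \ref{prop:sf},
\begin{align*}
\int_0^\infty\phi(s-r)\,\bar\eta(D_s)\,ds&=-\int_0^\infty\phi_1(s-r)\,d\,\mathrm{sf}(s)+O(r^{-\infty})\\
&=-\int_0^\infty\phi_1(s-r)\,\mathcal I_b(s)\,ds+O(r^{-\infty}),
\end{align*}
with $b=\theta(t)\sigma(a)$.

An orbit of period $T>0$ has length at most $T/c_0$. So we may take $\theta=1$ near the lengths of all orbits with period in $\spt\hat\phi$. These orbits form the compact set $Z(b,\phi_1)$. The action is locally constant on $Z$ near this set, so the set is a finite union of components. Corollary \ref{cor:smooth} now gives \eqref{eq:eta}.

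For a non-degenerate orbit we have $b_0=a(V)$ along $\gamma$. Its integral over the primitive orbit is $T_\gamma/k_\gamma$. Hence
\[
c_{\gamma,0}=-\frac{\hat\phi(T_\gamma)}{iT_\gamma}\cdot\frac{W_\gamma}{2\pi}\cdot\frac{T_\gamma}{k_\gamma}=\frac{i}{2\pi k_\gamma}W_\gamma\,\hat\phi(T_\gamma).\qedhere
\]
\end{proof}

\subsection{Sharpness of the result}\label{sub:sharp}

We end by showing that every period can be seen in the eta invariant.

\begin{cor}
Let $a$ be a contact form whose closed Reeb orbits are all non-degenerate, and fix any metric. For a residual set of connections $A_0$ in the $C^\infty$ topology, the Fourier transform of $\bar\eta(D_r)1_{r>0}$ has singular support in $(0,\infty)$ exactly equal to the set of Reeb periods.
\end{cor}

\begin{proof}
The periods form a discrete set, and by Theorem \ref{thm:eta} the transform is smooth away from them. A given period $T$ belongs to finitely many orbits $\gamma_1,\dots,\gamma_l$. Since $\bar\eta$ is real, its transform is singular at $T$ if and only if it is singular at $-T$. By \eqref{eq:eta}, this happens whenever
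\[
\sum_{i=1}^l\frac{W_{\gamma_i}}{k_{\gamma_i}}\ne0 .
\]
Replacing $A_0$ with $A_0+i\beta$ multiplies $W_{\gamma_i}$ by $\exp(-i\int_{\gamma_i}\beta)$. The $\gamma_i$ have disjoint images, so these $l$ integrals can be prescribed independently. The sum is therefore nonzero for an open and dense set of connections. Intersecting these sets over the countably many periods proves the corollary.
\end{proof}

\end{document}
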